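\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{{\mathfrak B}^2_\alpha}
\newcommand\cP{\mathcal P}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\bf 1}}
\renewcommand\Re{{\rm Re}\,}
\let\phi=\varphi

\title{\bf Prescribing approximation numbers by weights on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} To an analytic self-map $\phi$ of the disk we attach an explicit density $D(\phi)\in[0,1]$. When $\|\phi\|_\infty=1$, every rate $n^{-b}$ with $0\le b<\frac{\alpha+1}{2}\big(\frac1{D(\phi)}-1\big)$ is the exact rate of the approximation numbers of $M_wC_\phi$ on the Bergman space $\B$ for some weight $w$, and no weight reaches an exponent above this bound. We also characterize the symbols for which a bounded weight makes $M_wC_\phi$ Hilbert-Schmidt, and we answer a question of Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza.

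\section{Introduction}

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} proved that a weight $w$ can make $M_wC_\phi$ bounded and non-compact on $\B$ exactly when $\|\phi\|_\infty=1$, and compact exactly when $\phi$ has an angular derivative almost nowhere. For the Hilbert-Schmidt class they obtained a necessary condition and a different sufficient one. On the Hardy space, they had shown that either all Schatten classes can be reached by a weight, or none \cite{Hardy}. Decay rates for particular symbols and weights are found in \cite{GDHL}, and slow rates are prescribed in \cite{QS} by choosing the symbol.

Here the symbol is arbitrary and fixed, and we ask which rates of decay the weight can produce on $\B$.

In Section~\ref{sec comp}, we define $D(\phi)$ and compute from it the infimum of the $p$ for which some $M_wC_\phi$ is in the Schatten class $S_p$. This is a quantitative form of the compactification theorem of \cite{LLQR}. In contrast with the Hardy case, the infimum can be any positive number.

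Section~\ref{sec decomp} contains the main result, Theorem~\ref{main}: below the critical exponent, every regular rate of decay is produced by some weight. The decompactification theorem of \cite{LLQR} is the case of a constant sequence. We do not decide in general what happens at the critical exponent itself.

In Section~\ref{sec HS}, we show that the Hilbert-Schmidt criterion proposed as a question in \cite{LLQR} is necessary but not sufficient. For bounded weights we give an exact criterion, which lies strictly between the two conditions of \cite[Theorem~5.5]{LLQR}.

\section{Notation and background}

Throughout, $\alpha>-1$ and $\gamma=\alpha+2$. We write $A$ and $m$ for the normalized Lebesgue measures on $\D$ and $\T$, and $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$. The space $\B$ consists of the analytic functions in $L^2(A_\alpha)$. A \emph{symbol} is an analytic map $\phi\colon\D\to\D$, a \emph{weight} is a non-zero $w\in\B$, and $M_wC_\phi f=w\,(f\circ\phi)$.

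The approximation number $a_n(T)$ is the distance from $T$ to the operators of rank $<n$. We denote by $\|T\|_p$ the $\ell^p$ (quasi-)norm of $(a_n(T))$, so that $\|T\|_\infty=\|T\|$.

Let $d$ be the hyperbolic distance, with length element $2|dz|/(1-|z|^2)$. By the Schwarz-Pick lemma, the function
\[
u=\log\frac1{1-|\phi|^2}\ge0
\]
is $1$-Lipschitz for $d$. So is $\log\frac1{1-|z|}$.

Arcs are half-open. For an arc $I$ with midpoint $\xi_I$, put $|I|=m(I)$ and $z_I=(1-|I|)\xi_I$. Moving along a circle and then along a radius, we see that
\begin{equation}\label{dist}
d\big(z_I,(1-y)\xi\big)\le\big|\log(|I|/y)\big|+C,\qquad \xi\in I,\ 0<y\le1.
\end{equation}
As $I$ runs over the dyadic arcs, the cells
\[
Q_I=\{r\xi\,;\ \xi\in I,\ 1-|I|\le r<1-|I|/2\}
\]
form a partition of $\D$, and their hyperbolic diameters are bounded. Sums $\sum_I$ with no other indication are over all dyadic arcs. The Poisson integral of a positive measure $\sigma$ satisfies, with an absolute $c_0>0$,
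\begin{equation}\label{poisson}
P[\sigma]\ge c_0\,\sigma(\overline I)/|I|\quad\text{on }Q_I.
\end{equation}

For a finite positive measure $\mu$ on $\D$, let $J_\mu\colon\B\to L^2(\mu)$ be the inclusion. We use the embedding theorems of Hastings and Luecking in the following form (\cite{Hastings}, \cite{Luecking}; see also \cite[Chapter~7]{Zhu}).

\begin{theorem}\label{HL}
Let $c_I=\big(\mu(Q_I)/|I|^\gamma\big)^{1/2}$. For $0<p\le\infty$, we have $\|J_\mu\|_p\approx\|(c_I)\|_{\ell^p}$, with constants depending only on $\alpha$ and $p$. Moreover, $J_\mu$ is compact if and only if $c_I\to0$ as $|I|\to0$.
\end{theorem}

Let $\mu_w$ be the image of $|w|^2A_\alpha$ under $\phi$. Then $\|M_wC_\phi f\|=\|J_{\mu_w}f\|$, so that, for $v$ analytic,
\begin{equation}\label{transfer}
a_n(M_wC_\phi)=a_n(J_{\mu_w}),\qquad \mu_{w\,(v\circ\phi)}=|v|^2\mu_w.
\end{equation}

\section{Quantitative compactification}\label{sec comp}

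\subsection{The critical exponent}

\begin{definition}
For a finite partition $\cP$ of $\T$ into arcs, not necessarily dyadic, let
\[
\kappa(\cP)=\sum_{I\in\cP}|I|\log\frac1{|I|},\qquad
\kappa_\phi(\cP)=\sum_{I\in\cP}|I|\log\frac1{1-|\phi(z_I)|^2}.
\]
The \emph{density} and the \emph{critical exponent} of $\phi$ are
\begin{gather*}
D(\phi)=\inf\Big\{s\ge0\,;\ \sup_\cP\,[\kappa_\phi(\cP)-s\,\kappa(\cP)]<\infty\Big\},\\
b_\alpha(\phi)=\frac{\alpha+1}2\Big(\frac1{D(\phi)}-1\Big).
\end{gather*}
\end{definition}

Since $u(z_I)\le\log(1/|I|)+C$, we have $D(\phi)\in[0,1]$ and $b_\alpha(\phi)\in[0,\infty]$.

\begin{theorem}\label{schatten}
Let $\phi$ be a symbol.

$1)$ If $0<b<b_\alpha(\phi)$, there is a weight $w$ with $\mu_w(Q_I)\le|I|^{\gamma+2b}$ for all dyadic $I$. For this weight, $M_wC_\phi\in S_p$ whenever $p>1/b$.

$2)$ If $0<p<\infty$ and $M_wC_\phi\in S_p$ for some weight $w$, then $1/p\le b_\alpha(\phi)$.
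\end{theorem}

In particular, some Schatten class can be reached if and only if $D(\phi)<1$, a condition that does not depend on $\alpha$.

There are two ingredients. The first is proved in the next subsection.

\begin{theorem}\label{integr}
Let $t>0$. If $tD(\phi)<\alpha+1$, there is a weight $w$ such that
\begin{equation}\label{int}
\int_\D|w|^2\e^{tu}\,dA_\alpha=\int_\D\frac{d\mu_w(z)}{(1-|z|^2)^t}<\infty.
\end{equation}
Conversely, if such a weight exists, then $tD(\phi)\le\alpha+1$.
\end{theorem}

The second turns a bound on average into a bound for each cell. It is the reason why only $|\phi|$ enters the critical exponent.

\begin{lemma}\label{equal}
Let $\beta,r>0$ and $x_I=\mu(Q_I)/|I|^\beta$. If $\sum_I|I|\,x_I^r<\infty$, there is a zero-free $v\in H^\infty$ such that $\int_{Q_I}|v|^2d\mu\le|I|^\beta$ for all dyadic $I$.
\end{lemma}

\begin{proof}
The function $f=\sum_I(\log^+x_I)\ind_I$ is integrable, since $\log^+x\le x^r/r$. Take $v$ with $|v|^2=\exp(-P[f]/c_0)$. By \eqref{poisson}, $|v|^2x_I\le1$ on $Q_I$.
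\end{proof}

\begin{proof}[Proof of Theorem~\ref{schatten}]
$1)$ Let $t=\alpha+1+2b$, so that $tD(\phi)<\alpha+1$. By Theorem~\ref{integr}, there is a weight $w_0$ with $\sum_I|I|^{-t}\mu_{w_0}(Q_I)<\infty$. Apply Lemma~\ref{equal} with $r=1$ and $\beta=t+1=\gamma+2b$, and take $w=w_0\,(v\circ\phi)$. The last assertion follows from Theorem~\ref{HL}, since $\sum_I|I|^{bp}<\infty$ for $bp>1$.

$2)$ By Theorem~\ref{HL}, the lemma applies to $\mu_w$ with $r=p/2$ and $\beta=\gamma+2/p$. The weight $w\,(v\circ\phi)$ then satisfies \eqref{int} whenever $\sum_I|I|^{\beta-t}<\infty$, that is, for $t<\alpha+1+2/p$. Hence $(\alpha+1+2/p)D(\phi)\le\alpha+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{integr}}

The definition of $D(\phi)$ and the plan of this proof are adapted from the work of Korenblum \cite{Kor} and Seip \cite{Seip} on zero sets (see \cite[Chapter~4]{HKZ}). One direction uses the Poisson integral of an additive function of arcs. The other uses harmonic measure in a domain fitted to the partition.

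\begin{lemma}\label{majorant}
Let $\psi\colon\D\to\R$ be Lipschitz for $d$, and assume that $\sum_{I\in\cP}|I|\psi(z_I)\le K$ for all $\cP$. Then there is a real harmonic function $h\ge\psi$.
\end{lemma}

\begin{proof}
For $x<y\le x+1$, put $\Delta(x,y)=|I|\psi(z_I)$, where $I=\{\e^{2\pi i\tau};\ x\le\tau<y\}$. This function is continuous, and it is bounded by \eqref{dist}. Let $f(0)=0$ and, for $0<x\le1$,
\[
f(x)=\sup\Big\{\sum_j\Delta(x\tau_{j-1},x\tau_j)\,;\ 0=\tau_0<\dots<\tau_n=1\Big\}.
\]
Then $f$ is Borel, $f(1)\le K$, and $f(y)-f(x)\ge\Delta(x,y)$ for $0\le x<y\le1$. In particular $f$ is bounded on $[0,1]$.

Extend $f$ to $\R$ by $f(x+1)=f(x)+f(1)$. For $J\subseteq I$, \eqref{dist} gives $|J|\psi(z_J)\ge|J|\psi(z_I)-C|I|$. Cutting $[x,y]$ at an integer if necessary, we obtain
\begin{equation}\label{incr}
f(y)-f(x)\ge\Delta(x,y)-C(y-x),\qquad x<y\le x+1.
\end{equation}

Let $P_r(\tau)=(1-r^2)/|1-r\e^{2\pi i\tau}|^2$. The function $f_0(x)=f(x)-xf(1)$ is periodic, and
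\[
h_0(r\e^{2\pi ix})=f(1)+\frac{\partial}{\partial x}\int_0^1P_r(x-\tau)f_0(\tau)\,d\tau
\]
is harmonic. Consider on $(0,1/2]$ the positive measure
\[
d\nu_r=-2\tau P_r'(\tau)\,d\tau+P_r(1/2)\,\delta_{1/2}.
\]
An integration by parts shows that it has mass $1$. As $P_r'$ is odd,
\[
h_0(z)=\int\frac{f(x+\tau)-f(x-\tau)}{2\tau}\,d\nu_r(\tau),\qquad z=r\e^{2\pi ix}.
\]
By \eqref{incr} and \eqref{dist}, the integrand is at least $\psi(z)-C-C\big|\log\frac{2\tau}{1-r}\big|$. The $\nu_r$-integral of the last term is bounded independently of $r$, because $P_r(1/2)\le1-r$ and $|P_r'(\tau)|\lesssim(1-r)\tau/(1-r+\tau)^4$. So $h=h_0+C$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integr}]
Assume $tD(\phi)<\alpha+1$, and choose $s>D(\phi)$ with $st<\alpha+1$. Lemma~\ref{majorant} gives a harmonic $h\ge u-s\log\frac1{1-|z|}$. Take $w$ analytic with $|w|^2=\e^{-th}$. Then $|w|^2\e^{tu}\le(1-|z|)^{-st}$, and \eqref{int} holds.

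Conversely, assume \eqref{int}. Dividing $w$ by a monomial, we may suppose $w(0)=1$. Fix $0<\eps<1/2$ and a partition $\cP$. The constants below may depend on $\eps,\alpha,t,\phi,w$, but not on $\cP$.

\smallskip\noindent{\sl A family of domains.}
For $\xi\in I\in\cP$, let $x\in[0,1)$ be the relative position of $\xi$ in $I$, and set
\[
\rho(\xi)=|I|^{1+\eps}x^2(1-x)^2+\min_{J\in\cP}|J|^{1+\eps}.
\]
The derivative of $\rho$ vanishes at the endpoints of the arcs, and $|\rho''|\lesssim|I|^{\eps-1}$ on $I$. So $\rho'$ is $\eps$-H\"older with an absolute constant. Conjugation is bounded on the H\"older class of order $\eps$ (Privalov's theorem). Hence an analytic function $F$ with $\Re F=P[\rho]$ satisfies $|F'|\le K_\eps$, where $K_\eps\ge2$ depends only on $\eps$.

Let $\lambda_0=\eps/K_\eps\le1/4$. For $\lambda_0/2\le\lambda\le\lambda_0$, put
\[
\Psi(z)=z\,\e^{\lambda F(z)},\qquad q=z\Psi'/\Psi=1+\lambda zF',
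\]
so that $|q-1|\le\eps$. For $\xi\in\T$, the function $y\mapsto-\log|\Psi(\e^{-y}\xi)|$ equals $-\lambda\rho(\xi)$ at $0$ and has derivative $\Re q$. It therefore has a unique zero $y_\lambda(\xi)>0$, which lies between $\lambda\rho/(1+\eps)$ and $\lambda\rho/(1-\eps)$. Thus, on $I$,
\begin{equation}\label{height}
c\,|I|^{1+\eps}x^2(1-x)^2\le y_\lambda\le|I|,\qquad
\frac{\partial y_\lambda}{\partial\lambda}=\frac{y_\lambda}{\lambda\,\Re q}\ge y_\lambda.
\end{equation}

The smooth curve $z_\lambda(\xi)=\e^{-y_\lambda(\xi)}\xi$ bounds a relatively compact subdomain of $\D$, whose Green function with pole at $0$ is $-\log|\Psi|$. In the parameter $\xi=\e^{i\theta}$, harmonic measure at $0$ is therefore $\omega\,dm$, where $\omega=\frac d{d\theta}\arg\Psi(z_\lambda)$. Differentiating $\log\Psi(z_\lambda)$ gives $q\,(i-dy_\lambda/d\theta)=i\omega$. Hence
\begin{equation}\label{omega}
\omega=1/\Re(1/q)\in[1-\eps,1+\eps].
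\end{equation}

\noindent{\sl Choice of a domain.}
By \eqref{height} and the change of variable $y=y_\lambda(\xi)$,
\[
\int_{\lambda_0/2}^{\lambda_0}\!\int_\T(|w|^2\e^{tu})(z_\lambda)\,y_\lambda^{\alpha+1}dm\,d\lambda
\le\int_\T\int_0^1(|w|^2\e^{tu})(\e^{-y}\xi)\,y^\alpha dy\,dm\le C.
\]
Choose $\lambda$ for which the inner integral on the left is at most $2C/\lambda_0$. By subharmonicity, $\int\log|w(z_\lambda)|\,\omega\,dm\ge0$. Jensen's inequality for the probability $\omega\,dm$ then yields
\begin{equation}\label{jensen}
t\int_\T u(z_\lambda)\,\omega\,dm\le(\alpha+1)\int_\T\log\frac1{y_\lambda}\,\omega\,dm+C.
\end{equation}
On $I$, we have $0\le\log(|I|/y_\lambda)\le\eps\log\frac1{|I|}+2\log\frac1{x(1-x)}+C$. Since $1-|z_\lambda|\approx y_\lambda$, this and \eqref{dist} give
\[
\int_\T\log\frac1{y_\lambda}\,dm\le(1+\eps)\kappa(\cP)+C,\qquad
\int_\T u(z_\lambda)\,dm\ge\kappa_\phi(\cP)-\eps\kappa(\cP)-C.
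\]
Both integrands are non-negative, so \eqref{omega} and \eqref{jensen} imply
\[
t(1-\eps)\,[\kappa_\phi(\cP)-\eps\kappa(\cP)]\le(\alpha+1)(1+\eps)^2\kappa(\cP)+C.
\]
Therefore $D(\phi)\le\eps+\frac{(\alpha+1)(1+\eps)^2}{t(1-\eps)}$, and we let $\eps\to0$.
\end{proof}

\section{Decompactification at a prescribed rate}\label{sec decomp}

\subsection{The main result}

\begin{definition}
Let $b\ge0$. A positive sequence $(s_n)_{n\ge1}$ is \emph{$b$-regular} if it is non-increasing and $(n^bs_n)$ is non-decreasing.
\end{definition}

\begin{theorem}\label{main}
Let $\phi$ be a symbol with $\|\phi\|_\infty=1$.

$1)$ Let $b=0$ or $0<b<b_\alpha(\phi)$. For every $b$-regular sequence $(s_n)$, there is a weight $w$ such that $M_wC_\phi$ is bounded on $\B$ and
\[
a_n(M_wC_\phi)\approx s_n.
\]
There is also a weight $w$ for which $\lim_{n\to\infty}n^b\,a_n(M_wC_\phi)=1$.

$2)$ If $b>b_\alpha(\phi)$, no weight satisfies $a_n(M_wC_\phi)={\rm O}(n^{-b})$.
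\end{theorem}

The case $b=0$ is \cite[Theorem~4.2]{LLQR}. The hypothesis on $\phi$ is needed: if $\|\phi\|_\infty<1$, then every $M_wC_\phi$ is in all Schatten classes, by Theorem~\ref{HL}.

Taking $s_n=[n\log^2(n+n_0)]^{-1/p}$ with $n_0$ large, we obtain:

\begin{corollary}
If $\|\phi\|_\infty=1$ and $0<1/p<b_\alpha(\phi)$, some $M_wC_\phi$ belongs to $S_p$ and to no $S_q$ with $q<p$.
\end{corollary}

Following \cite{LLQR}, we multiply the weight by a function of $\phi$, which reduces the problem to one about measures.

\begin{theorem}\label{key}
Let $0<b<\beta$, or $b=\beta=0$. Let $\mu$ be a finite measure on $\D$, carried by no compact subset of $\D$, with $\mu(Q_I)={\rm o}(|I|^{\gamma+2\beta})$. For every $b$-regular sequence $(s_n)$, there is an analytic function $v$ such that $a_n(J_{|v|^2\mu})\approx s_n$. For $s_n=n^{-b}$, one can have $a_n(J_{|v|^2\mu})/s_n\to1$.
\end{theorem}

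\begin{proof}[Proof of Theorem~\ref{main}]
$1)$ The open sets $\{|\phi|>r\}$, $r<1$, are non-empty, so no $\mu_{w_0}$ is carried by a compact set.

If $b>0$, choose $b<\beta<\beta'<b_\alpha(\phi)$, and let $w_0$ be the weight given by Theorem~\ref{schatten} for the exponent $\beta'$. If $b=0$ and $C_\phi$ is compact, take $\beta=0$ and $w_0=1$. In both cases Theorem~\ref{key} applies to $\mu_{w_0}$, and $w=w_0\,(v\circ\phi)$ works by \eqref{transfer}. If $b=0$ and $C_\phi$ is not compact, then $a_n(C_\phi)$ has a positive limit, and a constant weight works.

$2)$ Such an operator would be in $S_p$ for all $p>1/b$, contradicting Theorem~\ref{schatten}.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}

Fix $p$ with $b<1/p<\beta$ if $b>0$, and put $p=\infty$ if $b=0$. As in \cite{LLQR}, $v$ will be a sum of humps moving to the boundary. The new point is that each hump has $S_p$ norm comparable to its operator norm.

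\begin{lemma}\label{humps}
There are $v_k\in H^\infty$, tending to $0$ locally uniformly, such that the operators $T_k\colon\B\to L^2(\mu)$, $T_kf=v_kf$, are compact and satisfy:

{\rm a)} $\|T_k\|=1$ and $\sup_k\|T_k\|_p<\infty$;

{\rm b)} $T_k\to0$ and $T_k^*\to0$ strongly.
\end{lemma}

\begin{proof}
By the hypothesis on $\mu$, the maximum
\[
N_k=\max_I\,|I|^{-\gamma-2\beta}\int_{Q_I}|z|^{2k}d\mu
\]
is attained, say at $I_k$. Cells of positive measure occur arbitrarily near $\T$, so $r^{2k}/N_k\to0$ for every $r<1$. With $\ell_k=|I_k|$ and $\zeta_k=z_{I_k}$, set
\[
v_k(z)=\frac{\ell_k\,z^k}{\sqrt{N_k}\,(1-\bar\zeta_kz)^{\beta+1}}.
\]
Then $v_k\to0$ locally uniformly. Each $T_k$ is compact, because $J_\mu$ is.

The numbers $c_{k,I}=\big(|I|^{-\gamma}\int_{Q_I}|v_k|^2d\mu\big)^{1/2}$ satisfy
\[
c_{k,I_k}\approx1,\qquad c_{k,I}\le\ell_k\,|I|^\beta\sup_{z\in Q_I}|1-\bar\zeta_kz|^{-\beta-1}.
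\]
Number the dyadic arcs of a given length $\ell$ by increasing distance from $\xi_{I_k}$, and let $L=\max(\ell,\ell_k)$. On the $j$-th cell, $|1-\bar\zeta_kz|\gtrsim L+j\ell$. Hence $c_{k,I}\lesssim1$ and, if $p<\infty$,
\[
\sum_{|I|=\ell}c_{k,I}^{\,p}\lesssim(\ell/L)^{\beta p-1}(\ell_k/L)^p.
\]
Since $\beta p>1$, the sum over $\ell=1,1/2,1/4,\dots$ is bounded independently of $k$. By Theorem~\ref{HL}, $1\lesssim\|T_k\|\le\|T_k\|_p\lesssim1$. Dividing $v_k$ by $\|T_k\|$ gives a).

For each $I$, $c_{k,I}\to0$ as $k\to\infty$, and $\sum_I|I|^\gamma<\infty$. By dominated convergence, $\|T_k1\|^2\approx\sum_I|I|^\gamma c_{k,I}^2\to0$. So $T_kf\to0$ for every polynomial $f$. Also $T_k^*g=J_\mu^*(\bar v_kg)\to0$ for every compactly supported $g\in L^2(\mu)$. Now b) follows by density.
\end{proof}

\begin{lemma}\label{blocks}
After passing to a subsequence, we have $|v_k|\le2^{-k}$ on $\{|z|\le1-1/k\}$, the limits $t_j=\lim_ka_j(T_k)$ exist, and there are finite rank operators $R_k$ such that:

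{\rm a)} the ranges of the $R_k$ are mutually orthogonal, as are those of the $R_k^*$;

{\rm b)} $\|T_k-R_k\|_p\le2^{-k}$, and $a_j(R_k)\le a_j(T_k)$ for all $j$.
\end{lemma}

\begin{proof}
A diagonal argument gives the limits $t_j$. Suppose $R_1,\dots,R_{k-1}$ have been chosen. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the sum of the ranges of the $R_i^*$ and of the $R_i$, respectively. The operators
\[
T_n-(1-\Pi')T_n(1-\Pi)=T_n\Pi+\Pi'T_n(1-\Pi)
\]
have bounded rank, and they tend to $0$ in norm by Lemma~\ref{humps}~b). So they tend to $0$ for $\|\cdot\|_p$. Take a large $n$ as the $k$-th index, and let $R_k$ be a long enough partial sum of the Schmidt expansion of $(1-\Pi')T_n(1-\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Put
\[
v=\sum_ks_kv_k,\qquad R=\sum_ks_kR_k,\qquad E=\sum_ks_k(T_k-R_k).
\]
The first series converges locally uniformly, the second strongly, and the third for $\|\cdot\|_p$. In particular $E$ is compact. For $f\in\B$, the series $\sum s_kT_kf$ converges to $(R+E)f$ in $L^2(\mu)$ and to $vf$ pointwise. So $T=R+E$ is the operator $f\mapsto vf$, and $a_n(T)=a_n(J_{|v|^2\mu})$.

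If $b=0$, then $(s_k)$ is constant and $\|R_k\|\to1$. Hence $a_n(T)$ tends to the essential norm of $R$, which is $s_1$, and the proof is finished.

Let $b>0$. The non-zero singular values of $R$ are the non-zero numbers $s_ka_j(R_k)$, and we have
\[
1/2\le a_1(R_k)\le1,\qquad a_j(R_k)\le Cj^{-1/p}.
\]
Therefore $a_n(R)\ge s_n/2$. If $s_ka_j(R_k)>s_n$, then $k<n$, so $s_k\le(n/k)^bs_n$, and consequently $k<n\,(Cj^{-1/p})^{1/b}$. Since $pb<1$, there are fewer than $C'n$ such pairs $(k,j)$, for some integer $C'$. Thus $a_{C'n}(R)\le s_n$, and regularity gives $a_n(R)\approx s_n$.

Next, $a_n(E)={\rm O}(n^{-1/p})={\rm o}(s_n)$, and
\begin{equation}\label{fan}
a_{n+l}(R)-a_l(E)\le a_n(T)\le a_{n-l}(R)+a_l(E),\qquad 1\le l<n.
\end{equation}
The choice $l=\lfloor n/2\rfloor$ gives $a_n(T)\approx s_n$.

Finally, let $s_k=k^{-b}$. For fixed $j$, the quantity $\lambda^{1/b}\,\#\{k\,;\ k^{-b}a_j(R_k)>\lambda\}$ tends to $t_j^{1/b}$ as $\lambda\to0$, and it is at most $(Cj^{-1/p})^{1/b}$. By dominated convergence,
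\[
\lambda^{1/b}\,\#\{n\,;\ a_n(R)>\lambda\}\longrightarrow\Sigma:=\sum_jt_j^{1/b}\in[1,\infty).
\]
This means that $n^ba_n(R)\to\Sigma^b$. Using \eqref{fan} with $l=\lfloor\delta n\rfloor$, and then letting $\delta\to0$, we get $n^ba_n(T)\to\Sigma^b$. It remains to divide $v$ by $\Sigma^b$.
\end{proof}

\section{Hilbert-Schmidt regularization}\label{sec HS}

We have $\|M_wC_\phi\|_2^2=\int_\D|w|^2\e^{\gamma u}dA_\alpha$. By Theorem~\ref{integr}, some weight makes this finite if $D(\phi)<\frac{\alpha+1}{\alpha+2}$, and none does if $D(\phi)>\frac{\alpha+1}{\alpha+2}$.

\subsection{Arbitrary weights}

It is asked in \cite[Section~5]{LLQR} whether such a weight exists precisely when
\begin{equation}\label{question}
\int_\D\frac{(1-|z|^2)^\alpha}{(1-|\phi(z)|^2)^{\alpha+1}}\,dA(z)<\infty.
\end{equation}

\begin{theorem}\label{answer}
$1)$ If $D(\phi)<1$, that is, if some $M_wC_\phi$ is in some Schatten class, then \eqref{question} holds.

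$2)$ There is an inner function $\phi$ satisfying \eqref{question}, with $C_\phi$ compact, such that no $M_wC_\phi$ is in any Schatten class.
\end{theorem}

The counterexample belongs to the following family.

\begin{proposition}\label{family}
Let $0<s\le1$, $q\ge0$, $c_k=k^q2^{-ks}$, and
\[
\phi=\e^{-F},\qquad F(z)=\sum_{k\ge1}c_k\frac{1+z^{2^k}}{1-z^{2^k}}.
\]
Then $\phi$ is inner and $D(\phi)=s$.
\end{proposition}

\begin{proof}
The function $F$ is the Herglotz integral of a positive discrete measure, so $\phi$ is inner. We have $\e^{-u}\approx\min(1,\Re F)$. Let $|z|=r$, with $2^{-n}<1-r\le2^{1-n}$. The terms with $k\ge n$ contribute $\approx c_n$ to $\Re F$. Hence
\begin{equation}\label{upper}
u(z)\le\log(1/c_n)+C,
\end{equation}
and $D(\phi)\le s$.

For $k<n$, the fourth root of the real part of the $k$-th term has mean $\lesssim(c_k2^{k-n})^{1/4}$ on the circle $|z|=r$. So the mean of $(\Re F)^{1/4}$ is $\lesssim c_n^{1/4}$ if $s<1$, and $\lesssim n\,c_n^{1/4}$ if $s=1$. By Jensen's inequality,
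\begin{equation}\label{lower}
\int_\T u(r\xi)\,dm(\xi)\ge\log(1/c_n)-C,
\end{equation}
with an extra term $-4\log n$ on the right if $s=1$. Averaging $\kappa_\phi$ over the rotations of a partition into $2^{n-1}$ equal arcs, we get $D(\phi)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{answer}]
$1)$ Let $\delta_I=\log(1/|I|)-u(z_I)$. The integral in \eqref{question} is comparable to $\sum_I|I|\e^{-(\alpha+1)\delta_I}$. By \eqref{dist}, $\delta_I\le\delta_J+C$ when $J\subseteq I$, and $\delta_J\le\delta_I+C$ when $J$ is a half of $I$. In particular $(\delta_I)$ is bounded below.

Let $k\ge1$, and take finitely many dyadic arcs with $\delta_I\le k$. Let $\mathcal T$ consist of these arcs and their dyadic ancestors. The halves of arcs of $\mathcal T$ that are not in $\mathcal T$ form a partition $\cP$. On $\cP$ we have $\delta_I\le k+C$, and $\kappa(\cP)=\log2\sum_{I\in\mathcal T}|I|$. For a fixed $s\in(D(\phi),1)$,
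\[
(1-s)\kappa(\cP)-C\le\kappa(\cP)-\kappa_\phi(\cP)\le k+C.
\]
Hence $\sum_{\delta_I\le k}|I|\lesssim k$, and the series converges.

$2)$ Take $s=1$ and $q>1/(\alpha+1)$ in Proposition~\ref{family}. By \eqref{upper}, $\frac{1-|z|}{1-|\phi(z)|}\lesssim n^{-q}$ when $1-|z|\approx2^{-n}$. This gives \eqref{question}. As this quotient tends to $0$, $C_\phi$ is compact \cite[Theorem~3.5]{MS}. But $b_\alpha(\phi)=0$.
\end{proof}

\noindent{\bf Remark.} The density alone cannot decide the critical case. Take $s=\frac{\alpha+1}{\alpha+2}$. By \eqref{upper}, $\|C_\phi\|_2^2\lesssim\sum n^{-q\gamma}$. By \eqref{lower}, Jensen's inequality and the subharmonicity of $\log|w|$, we have $\|M_wC_\phi\|_2^2\ge c_w\sum n^{-q\gamma}$, with $c_w>0$, for every weight. So the Hilbert-Schmidt class is reached for $q=1$, and not for $q=0$.

\subsection{Bounded weights}

For a dyadic arc $I$, let
\[
g_I=\frac{|I|^{\alpha+1}}{(1-|\phi(z_I)|^2)^{\alpha+2}},\qquad G_I=\sum_{J\subseteq I}g_J\ind_J,
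\]
where $J$ is dyadic. For $\xi\in I$, we have $G_I(\xi)\approx\int_{1-|I|}^1\e^{\gamma u(r\xi)}(1-r)^\alpha dr$. Thus $G:=G_\T$ is comparable to the function of \cite[Theorem~5.5]{LLQR}. According to that theorem, $\log G\in L^1$ is sufficient, and $\log G\in L^{1,\infty}$ is necessary, for assertion $1)$ below.

Let $\widehat G_I\in[g_I,\infty]$ be the median of $G_I$ on $I$, that is, the least $\lambda$ such that $m(\{G_I>\lambda\})\le|I|/2$.

\begin{theorem}\label{bounded}
For a symbol $\phi$, the following are equivalent:

$1)$ $M_wC_\phi$ is Hilbert-Schmidt on $\B$ for some weight $w\in H^\infty$;

$2)$ $\sum_I|I|\,g_I\,\e^{-h(z_I)}<\infty$ for some harmonic function $h\ge0$;

$3)$ $\sup_{\mathcal F}\sum_{I\in\mathcal F}|I|\log^+\widehat G_I<\infty$, where $\mathcal F$ runs over the families of disjoint dyadic arcs.
\end{theorem}

\begin{proof}
Write $\langle\cdot\rangle_I$ for the area mean over $Q_I$. Then $1)$ says that $\sum_I|I|g_I\langle|w|^2\rangle_I<\infty$.

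\smallskip\noindent$2)\Rightarrow1)$ By Harnack's inequality, $|w|^2=\e^{-Ch}$ works for $C$ large.

\smallskip\noindent$1)\Rightarrow2)$ Assume $|w|\le1$, and write $w=Bw_0$, with $B$ a Blaschke product and $w_0$ zero-free. For $a=|a|\zeta\in\D$, with $\zeta\in\T$,
\[
\Big\langle\log\Big|\frac{1-\bar az}{z-a}\Big|\Big\rangle_I\lesssim\frac{(1-|a|)(1-|z_I|)}{|1-\bar az_I|^2}\lesssim(1-|a|)\,P[\delta_\zeta](z_I).
\]
Indeed, the first inequality holds pointwise if $d(a,Q_I)\ge1$. Otherwise its left side is bounded and its right side is bounded below. Summing over the zeros of $B$ and adding $\log(1/|w_0|)$, we find a harmonic $h\ge0$ with $\langle\log|w|^2\rangle_I\ge-h(z_I)$. Jensen's inequality gives $2)$.

\smallskip\noindent$2)\Rightarrow3)$ Write $h=P[\sigma]$, and let $\Theta=\sum_Jg_J\e^{-h(z_J)}\ind_J\in L^1$. Fix $I$. Let $\sigma_I$ be the restriction of $\sigma$ to $I$, and let a star denote the Hardy-Littlewood maximal function. Let $\xi$ lie in the arc $I'$ concentric with $I$, of length $3|I|/4$.

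If $\xi\in J\subseteq I$ and $\zeta\in\T\setminus I$, then $|\zeta-z_J|\gtrsim|\zeta-\xi|\gtrsim|\zeta-z_I|$. Therefore
\[
h(z_J)\le C\sigma_I^*(\xi)+C\,\frac{|J|}{|I|}\,h(z_I).
\]
Let $k\ge0$ be the least integer with $2^k\ge h(z_I)$. The values of $g$ on an arc and on its halves are comparable, so
\[
G_I(\xi)\le C^{k+1}\sum_{|J|\le2^{-k}|I|}g_J\ind_J(\xi)\le C^{k+1}\,\Theta(\xi)\,\e^{C+C\sigma_I^*(\xi)}.
\]
By Markov's inequality and the weak type maximal inequality, we have $\Theta\le8|I|^{-1}\int_I\Theta\,dm$ and $\sigma_I^*\le C\sigma(I)/|I|$ on a subset of $I'$ of measure at least $|I|/2$. Moreover $h(z_I)\lesssim\sigma^*$ on $I$. Hence
\[
|I|\log^+\widehat G_I\lesssim\sigma(I)+\int_I(1+\Theta+\log^+\sigma^*)\,dm.
\]
Since $\sigma^*\in L^{1,\infty}$, the integrand is in $L^1(\T)$, and $3)$ follows.

\smallskip\noindent$3)\Rightarrow2)$ We begin with the dyadic envelope of Borichev, Nicolau and Thomas \cite[Section~2]{BNT}. Let $|I|X_I$ be the supremum in $3)$, restricted to families of subarcs of $I$. Then $\widehat G_I\le\e^{X_I}$ and, for disjoint dyadic arcs $J\subseteq I$,
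\begin{equation}\label{super}
\sum_J|J|X_J\le|I|X_I.
\end{equation}
Distributing the mass $X_\T$ from one generation to the next and taking a weak$^*$ limit, we get a measure $\sigma$ with $\sigma(\overline I)\ge|I|X_I$ for all $I$. By \eqref{poisson}, it is enough to prove that $\sum_K|K|g_K\e^{-2X_K}<\infty$.

Let $\mathcal S(I)$ be the family of maximal dyadic arcs $J\subseteq I$ such that
\[
{\rm(a)}\quad X_J<X_I-1\qquad\text{or}\qquad{\rm(b)}\quad\sum_{J\subseteq K\subseteq I}g_K>\e^{X_I}.
\]
They are proper subarcs of $I$, since $g_I\le\widehat G_I$. Let $\mathcal T(I)$ be the set of dyadic arcs $K\subseteq I$ contained in none of them. Then $\sum_{K\in\mathcal T(I)}g_K\ind_K\le\e^{X_I}$, and so
\begin{equation}\label{tree}
\sum_{K\in\mathcal T(I)}|K|g_K\e^{-2X_K}\le\e^2\,|I|\,\e^{-X_I}.
\end{equation}

Let $\Phi(x)=2-\e^{-x}$, and let $\Lambda$ be its tangent at $X_I$. Then $\Lambda$ is increasing, $\Lambda\ge\Phi\ge1$ on $[0,\infty)$, and $\Lambda(x)\ge\Phi(x)+\e^{-X_I}/2$ for $x<X_I-1$. Define $Y=X_J$ on each $J\in\mathcal S(I)$, and $Y=0$ on the remaining part $Z$ of $I$. The arcs of type (b) lie in $\{G_I>\widehat G_I\}$. So $Z$ and the arcs of type (a) together cover at least half of $I$. With \eqref{super}, this gives
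\[
|I|\,\Phi(X_I)\ge\int_I\Lambda(Y)\,dm\ge\sum_{J\in\mathcal S(I)}|J|\,\Phi(X_J)+\frac14\,|I|\,\e^{-X_I}.
\]
Start from $\T$ and iterate $\mathcal S$. Summed over the arcs $I$ so obtained, these inequalities telescope to $\sum|I|\e^{-X_I}\le8$. The corresponding sets $\mathcal T(I)$ partition the dyadic arcs, so \eqref{tree} concludes the proof.
\end{proof}

\subsection{Two examples}

Neither condition of \cite[Theorem~5.5]{LLQR} is equivalent to those of Theorem~\ref{bounded}.

\begin{theorem}
$1)$ There is a symbol with $\log G\in L^{1,\infty}$ for which no $M_wC_\phi$ is in any Schatten class.

$2)$ There is a symbol with $\log G\notin L^1$ for which $M_wC_\phi$ is Hilbert-Schmidt for some weight $w\in H^\infty$.
\end{theorem}

\begin{proof}
In both cases $|\phi|=\e^{-P[f]}$ with $0<f\le1$ almost everywhere, so that $\e^{-u}\approx P[f]$.

\smallskip
$1)$ Take $f(\e^{i\theta})=\e^{-1/|\theta|}$ for $|\theta|\le\pi$; nearly the same symbol is used in \cite{Hardy}. We have $f\gtrsim\e^{-1/|\theta|}$ on a quarter of the circle with endpoint $\e^{i\theta}$. Hence $P[f](r\e^{i\theta})\gtrsim\e^{-1/|\theta|}$, and $\log G\lesssim1/|\theta|$.

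Splitting the Poisson integral at the arguments $\pm2\theta$ gives
\[
P[f](r\e^{i\theta})\lesssim\e^{-1/(2|\theta|)}+1-r.
\]
The integrand of \eqref{question} is thus $\gtrsim1/(1-r)$ where $1-r\ge\e^{-1/(2|\theta|)}$. As $\int d\theta/|\theta|=\infty$, \eqref{question} fails, and Theorem~\ref{answer} applies.

\smallskip
$2)$ Fix $c$ with $\frac{\alpha+1}{\alpha+3}<c<\frac{\alpha+1}{\alpha+2}$, and let $\ell_k=2^{-2^k}$. Let $E_0=\T$, and let $E_k$ be the set of $\e^{2\pi ix}$ such that the binary digits of $x$ of ranks $2,4,\dots,2^k$ vanish. It has measure $2^{-k}$ and is a union of dyadic arcs of length $\ell_k$. Put $f=\ell_k^c$ on $E_{k-1}\setminus E_k$. Let $\sigma$ be the probability on $\bigcap E_k$ under which the other digits are independent and fair.

Let $I$ be dyadic, with $\ell_{k+1}<|I|\le\ell_k$. If $I\subseteq E_k$, then $\sigma(I)/|I|=2^k\gtrsim\log(1/|I|)$. Since $g_I\lesssim1/|I|$ always holds, we get $g_I\e^{-h(z_I)}\lesssim|I|$ for $h=CP[\sigma]$ with $C$ large. If $I\not\subseteq E_k$, then $f\ge|I|^c$ on $I$, and $g_I\lesssim|I|^{\alpha+1-c\gamma}$, where the exponent is positive. So condition $2)$ of Theorem~\ref{bounded} holds.

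Now choose $\xi$ uniformly in $E_k\setminus E_{k+1}$. For $1\le j\le k$, at least $k$ of the $2k$ digits following rank $2^j$ are free, so these $2k$ digits are all equal with probability at most $2^{1-k}$. For large $k$, it follows that on at least half of $E_k\setminus E_{k+1}$ we have ${\rm dist}(\xi,\T\setminus E_j)\gtrsim4^{-k}\ell_j$ for all $j\le k$. For such $\xi$ and $1-r\le\ell_k^{1+c}$,
\[
P[f](r\xi)\lesssim\ell_{k+1}^c+(1-r)\,4^k\sum_{j=1}^k\ell_j^{c-1}\lesssim k\,4^k\ell_k^{2c}.
\]
Hence $G(\xi)\gtrsim(k4^k)^{-\gamma}\,\ell_k^{(1+c)(\alpha+1)-2c\gamma}$. The exponent of $\ell_k$ is $\alpha+1-c(\alpha+3)<0$. So, for large $k$, $\log G\gtrsim2^k$ on a subset of $E_k\setminus E_{k+1}$ of measure at least $2^{-k-2}$. Therefore $\log G\notin L^1$.
\end{proof}

\end{document}
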